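\documentclass{amsart}
\usepackage{amssymb,latexsym}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\def\proof{\smallskip\noindent {\it Proof --- \ }}
\def\proofof#1{\smallskip\noindent {\it Proof of #1 --- \ }}
\def\endproof{\hfill$\square$\medskip}
\def\step#1{\medskip\noindent{\it #1.} }

\def\Q{\mathbb{Q}}
\def\E{\mathbb{E}}
\def\eps{\varepsilon}

\title[Distant Irregularity Strength of Graphs]
{An Asymptotic Bound for the\\ Distant Irregularity Strength of Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Let $s_r(G)$ be the least $k$ such that the edges of a graph $G$ can be
weighted with $1,\dots,k$ so that any two vertices at distance at most~$r$
get different sums. We prove Przyby\l o's conjecture that
$s_r(G)\le(1+o(1))\Delta^{r-1}$ for $r\ge2$, where $G$ has maximum
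degree~$\Delta$ and no isolated edges. The error term is uniform in~$r$, and
there is no condition on the minimum degree. The same bound follows for total
weightings and, when $r\ge3$, for proper edge colorings and proper total
colorings. These results are special cases of a theorem in which the pairs to
be distinguished form an arbitrary graph with bounded degrees.
\end{abstract}

\maketitle

\section{Irregular Weightings}

We begin with the definitions, the known bounds, and the algebraic tool that
will be needed.
\medskip

All graphs are finite and simple. For a vertex $v$ of a graph $G=(V,E)$, let
$N(v)$ be its set of neighbors and $d(v)$ its degree. The degree of $v$ in
another graph $H$ is written $d_H(v)$. An edge is {\it isolated\/} if both its
ends have degree one.

A {\it weighting\/} of $G$ is a map $w$ from $E$ to the positive integers. It
gives every vertex the {\it sum}
$$
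\sigma(v)=\sum_{e\ni v}w(e),
$$
and it {\it distinguishes\/} $u$ and $v$ if $\sigma(u)\ne\sigma(v)$. It is
{\it proper\/} if adjacent edges have different weights. In a {\it total\/}
weighting each vertex also has a positive integer weight, which is added to
its sum. A total weighting is proper if any two adjacent or incident elements
of $V\cup E$ have different weights.

Suppose that $G$ has no isolated edges. Its {\it $r$-distant irregularity
strength\/} $s_r(G)$, introduced by Przyby\l o~\cite{P1}, is the least $k$ such
that some weighting with values in $\{1,\dots,k\}$ distinguishes every two
vertices at distance at most~$r$. For $r=1$ this is the parameter of the
1--2--3 conjecture~\cite{KLT}, proved by Keusch~\cite{Ke}. If $G$ is connected
and $r$ is at least its diameter, it is the usual irregularity strength.

Let $r\ge2$ and let $\Delta$ be the maximum degree of~$G$. Przyby\l o proved
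that $s_r(G)\le6\Delta^{r-1}$ in~\cite{P1}, and he conjectured that
\begin{equation}
\label{eq:conj}
s_r(G)\le(1+o(1))\,\Delta^{r-1}\qquad\textrm{as }\Delta\to\infty,
\end{equation}
see~\cite{P2,P3}. He lowered the constant $6$ to $4+o(1)$ for graphs of
minimum degree at least $\log^8\Delta$ in~\cite{P2}, and to $e+o(1)$ for graphs
of minimum degree much larger than $\log\Delta$ in~\cite{P3}.

\medskip
Our aim is to prove~\eqref{eq:conj}. Each difference $\sigma(u)-\sigma(v)$ is a
linear form in the edge weights, so we are looking for a point of a grid at
which a product of linear forms is nonzero. We use the following theorem of Wu
and Yang. It is the case $p_i=1$, $c_j=\ell$ of
\cite[Theorem~1.2 and Proposition~1.4]{WY}.

\begin{proposition}
\label{pr:WY}
Let $L_1,\dots,L_m$ be linear forms in $z_1,\dots,z_n$ over~$\Q$, and let
$\ell$ be a positive integer. Suppose that, for every $k\ge1$, any $k$ of the
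forms together involve at least $(2k-1)/\ell$ variables. Then the product
$L_1\cdots L_m$ is nonzero in the algebra
$$
\Q[z_1,\dots,z_n]/(z_1^{\ell+1},\dots,z_n^{\ell+1}).
$$
Consequently, for any $b_1,\dots,b_m\in\Q$ and any sets
$X_1,\dots,X_n\subset\Q$ of size $\ell+1$, there is a point
$z\in X_1\times\dots\times X_n$ with $L_i(z)\ne b_i$ for all~$i$.
\end{proposition}

Applied to all the pairs at once, this proposition misses~\eqref{eq:conj} by a
constant factor. We will arrange that it is needed only for a sparse family of
pairs, where such a factor does no harm.

\section{Main Results}

Put
$$
M_r=1+(\Delta-1)+\dots+(\Delta-1)^{r-1}.
$$
Thus $M_2=\Delta$ and $M_r=1+(\Delta-1)M_{r-1}\le\Delta^{r-1}$. In the
statements below, $\Delta_0$ is an absolute constant.

\begin{theorem}
\label{th:main}
Let $\Delta\ge\Delta_0$, and let $G$ be a graph with maximum degree at
most~$\Delta$ and no isolated edges. Then, for every $r\ge2$,
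$$
s_r(G)\le\bigl(1+23\,\Delta^{-1/200}\bigr)M_r.
$$
In particular, the conjecture~\eqref{eq:conj} is true.
\end{theorem}

The proof uses distances only to count, for each vertex, the vertices that
must be distinguished from it. So we can replace the pairs at distance at
most~$r$ by the edges of any graph $H$ that obeys the same count.

\begin{theorem}
\label{th:general}
Let $G$ and $\Delta$ be as in Theorem~\ref{th:main}, let $D\ge\Delta$, and let
$H$ be a graph on the vertex set of $G$ such that
\begin{equation}
\label{eq:hyp}
d_H(v)\le\frac D\Delta\sum_{u\in N(v)}d(u)\qquad\textrm{for every vertex }v.
\end{equation}
Put $k=(1+23\,\Delta^{-1/200})D$.

\noindent
{\rm (a)} Some weighting of $G$ with values at most $k$ distinguishes the ends
of every edge of~$H$.

\noindent
{\rm (b)} Suppose that $D\ge\Delta^{3/2}$, and let
$\varphi:V\to\{0,1,\dots,\Delta+1\}$ be any function. Then $G$ has a proper
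weighting with values in the interval $[\Delta+2,k]$ such that
$\varphi(u)+\sigma(u)\ne\varphi(v)+\sigma(v)$ for every edge $uv$ of~$H$.
\end{theorem}

This also covers the total and proper variants of the problem, which were
studied in~\cite{P1,P4,P5,P6}.

\begin{corollary}
\label{co:variants}
Let $G$ have maximum degree at most $\Delta\ge\Delta_0$. All pairs of vertices
at distance at most $r$ can be distinguished, with weights at most
$(1+23\,\Delta^{-1/200})M_r$, by each of the following:

\noindent
{\rm (i)} a total weighting, if $r\ge2$;

\noindent
{\rm (ii)} a proper weighting, if $r\ge3$ and $G$ has no isolated edges;

\noindent
{\rm (iii)} a proper total weighting, if $r\ge3$.
\end{corollary}

\proofof{Theorem~\ref{th:main} and Corollary~\ref{co:variants}}
Let $H$ join the pairs at distance at most~$r$. The number of paths of length
at most $r$ that leave $v$ along the edge $vu$ is at most
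$$
1+(d(u)-1)M_{r-1}
=\frac{d(u)}\Delta M_r-(M_{r-1}-1)\Bigl(1-\frac{d(u)}\Delta\Bigr)
\le\frac{d(u)}\Delta M_r.
$$
Hence~\eqref{eq:hyp} holds with $D=M_r$. We have $M_r\ge\Delta$ for $r\ge2$ and
$M_r\ge\Delta^{3/2}$ for $r\ge3$. Theorem~\ref{th:general}(a) now gives
Theorem~\ref{th:main}, and part~(b) with $\varphi=0$ gives~(ii).

For (i) and (iii), give each isolated edge the weight~$3$ and its ends the
weights $1$ and~$2$. On the rest of the graph, for~(i) use part~(a) and give
every vertex the weight~$1$. For~(iii) use part~(b), taking as the vertex
weights $\varphi$ a proper vertex coloring with colors $1,\dots,\Delta+1$.
\endproof

\section{Products of Linear Forms and Random Weights}

The proof of Theorem~\ref{th:general} uses two lemmas. The first translates
Proposition~\ref{pr:WY} into the language of graphs.

\begin{lemma}
\label{le:lists}
Let $F$ be a graph of maximum degree $\Delta_F$, with an integer $b(v)$ at each
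vertex. Let $\mathcal P$ be a set of pairs of distinct vertices, none of which
forms an isolated edge of~$F$. Suppose that each pair is assigned to one of its
two vertices, and that every $v$ is assigned at most $q\,d_F(v)$ pairs, where
$q\ge0$.

If each edge of $F$ has a list of at least $8q+10$ integers, then numbers
$w(e)$ can be chosen from the lists so that $b(v)+\sum_{e\ni v}w(e)$ takes
different values at the two vertices of every pair in~$\mathcal P$. If the
lists have at least $8q+10+2\Delta_F$ elements, we can also make the numbers on
adjacent edges different.
\end{lemma}

\proof
If a pair $uv$ is an edge of $F$ and is assigned to an end $v$ of degree one,
reassign it to~$u$, which has degree at least two. Now every $v$ is assigned at
most $(q+1)d_F(v)$ pairs.

Take a variable $z_e$ for each edge of~$F$. To a pair $uv$ assigned to $v$
attach the form $\sum_{e\ni v}z_e-\sum_{e\ni u}z_e$. It involves all the edges
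at $v$ other than~$uv$, and there are at least $d_F(v)/2>0$ of these. Spread a
mass of $2$ evenly over them. In total, an edge receives at most $4(q+1)$ from
the pairs assigned to either one of its ends. Hence any $k$ of the forms
involve at least $2k/\ell$ variables, where $\ell=\lceil8q+8\rceil$, and
Proposition~\ref{pr:WY} applies.

For the second statement add the forms $z_e-z_f$ for adjacent edges $e$
and~$f$. Let each of them put a mass of $1$ on both its variables. This adds at
most $2\Delta_F$ to the mass of an edge.
\endproof

From now on $G$, $H$, $\Delta$ and $D$ are as in Theorem~\ref{th:general}. Put
$$
\eps=\Delta^{-1/200},\qquad d_0=\eps^{-65},\qquad
L=(1+10\eps)D,\qquad W=\lfloor\eps^{32}D\rfloor.
$$
All inequalities below are asserted for $\eps$ smaller than an absolute
constant. Note that $D\ge\eps^{-200}$.

Call a vertex {\it small\/} if its degree is at most~$d_0$, and {\it big\/}
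otherwise. An edge of $G$ is {\it major\/} if it has a big end, and
{\it minor\/} otherwise. Let $a(v)$ be the number of big neighbors of~$v$, and
let $m(v)$ be the number of major edges at~$v$. Thus $m(v)=a(v)$ for small~$v$
and $m(v)=d(v)$ for big~$v$. We divide the vertices into three classes. A
vertex $v$ is
\begin{itemize}
\item {\it remote\/} if it is small and $a(v)=0$;
\item {\it light\/} if it is big and $a(v)<\eps^6d(v)$;
\item {\it ordinary\/} in all other cases.
\end{itemize}
By~\eqref{eq:hyp} we have $d_H(v)\le D\,(a(v)+\eps^{135}d(v))$. An ordinary
vertex has $d(v)\le\eps^{-65}a(v)$. Therefore
\begin{equation}
\label{eq:deg}
d_H(v)\le
\begin{cases}
\eps^{135}D\,d(v)&\textrm{if $v$ is remote,}\\
2\eps^6D\,d(v)&\textrm{if $v$ is light,}\\
(1+\eps)D\,a(v)&\textrm{if $v$ is ordinary.}
\end{cases}
\end{equation}

We make the following random choices, all independent. Each vertex $v$ gets a
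number $x_v$, uniform in $[0,1]$. Each vertex $v$ is {\it marked\/} with
probability~$p_v$, where $p_v=0$ for remote vertices, $p_v=1$ for light
vertices, $p_v=\eps^3$ for small ordinary vertices, and $p_v=\eps^9$ for big
ordinary vertices. These values are chosen so that
\begin{equation}
\label{eq:p}
p_v/a(v)\le\eps^3/m(v)\qquad\textrm{for every ordinary }v.
\end{equation}

A major edge $uv$ gets the real weight $y(uv)=10\eps D+L\,g(uv)$, where
$$
g(uv)=
\begin{cases}
x_u&\textrm{if $u$ is small and $v$ is big,}\\
1&\textrm{if both are big and }x_u+x_v\ge1,\\
0&\textrm{if both are big and }x_u+x_v<1.
\end{cases}
$$
Let $Y(v)$ be the sum of $y(e)$ over the major edges at~$v$. For an ordinary
vertex $v$ define its {\it ideal sum}
$$
t_v=10\eps D\,m(v)+L\Bigl(a(v)\,x_v+\frac{m(v)-a(v)}2\Bigr).
$$
If $v$ is small, then $Y(v)=t_v$. If $v$ is big, then $t_v$ is the expectation
of $Y(v)$ given~$x_v$. The ideal sums are independent, and $t_v$ is uniform on
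an interval of length $a(v)L$. Also,
\begin{equation}
\label{eq:range}
10\eps D\,m(v)\le t_v\le2D\,m(v).
\end{equation}
The intervals $[iW,(i+1)W)$ with integer $i$ will be called {\it cells}.

\begin{lemma}
\label{le:random}
With positive probability all of the following hold.

\noindent
{\rm (A1)} Every big ordinary $v$ satisfies $|Y(v)-t_v|\le2\eps^{32}D\,d(v)$.

\noindent
{\rm (A2)} Every big ordinary $v$ has at least $\eps^{15}d(v)/2$ marked big
neighbors. Every light $v$ has at least $\eps^3d(v)/4$ marked small neighbors.

\noindent
{\rm (B1)} Every ordinary $v$ has at most $(1-7\eps)W$ ordinary neighbors $u$
in $H$ such that $a(u)\ge a(v)$ and $t_u$ lies in the same cell as~$t_v$.

\noindent
{\rm (B2)} For every ordinary $v$ and every integer $j$ with $1\le j\le m(v)$,
at most $24\eps^3Dj$ marked ordinary neighbors $u$ of $v$ in $H$ satisfy
$|t_u-t_v|\le6\eps Dj$.
\end{lemma}

\proof
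We use Hoeffding's inequality and the Chernoff bounds: a sum $X$ of independent
indicator variables with $\E X\le\mu$ satisfies
$$
\Pr(X\ge\mu+s)\le\exp\Bigl(-\frac{s^2}{2\mu+2s/3}\Bigr),\qquad
\Pr\Bigl(X<\frac{\E X}2\Bigr)\le\exp\Bigl(-\frac{\E X}8\Bigr).
$$

For big $v$, let $A_v$ be the event that (A1) or (A2) fails at~$v$.
Given~$x_v$, the $d(v)$ numbers $g(uv)\in[0,1]$ are independent. Since
$L\le2D$, condition (A1) fails with probability at most
$2\exp(-2\eps^{64}d(v))\le2\exp(-2/\eps)$. A big ordinary vertex has at least
$\eps^6d(v)$ big neighbors, each marked with probability at least~$\eps^9$. A
light vertex has at least $d(v)/2$ small neighbors. They are ordinary, so each
is marked with probability~$\eps^3$. In both cases the count in (A2) has
expectation at least $\eps^{-50}$ and at least twice the required value. Hence
$\Pr(A_v)\le\Delta^{-6}$.

For ordinary $v$, let $B_v$ be the event that (B1) or (B2) fails at~$v$. We
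condition on~$x_v$, after which both counts are sums of independent indicator
variables.

A vertex $u$ is counted in (B1) with probability at most $W/(a(v)L)$.
By~\eqref{eq:deg} the expected count is at most
$(1+\eps)W/(1+10\eps)\le(1-8\eps)W$. So (B1) fails with probability at most
$\exp(-\eps^2W/2)$.

If $u$ is counted in (B2), then~\eqref{eq:range} gives
$2D\,m(u)\ge t_u\ge4\eps D\,m(v)$. Thus only vertices with
$m(u)\ge2\eps\,m(v)$ can be counted. By~\eqref{eq:p}, each of them is counted
with probability at most
$$
p_u\,\frac{12\eps Dj}{a(u)L}\le\frac{12\eps^4j}{m(u)}\le\frac{6\eps^3j}{m(v)}.
$$
As $d_H(v)\le2D\,m(v)$, the expected count is at most $12\eps^3Dj$. So (B2)
fails for a given $j$ with probability at most $\exp(-4\eps^3Dj)$. Adding these
estimates, we get $\Pr(B_v)\le\exp(-\eps^{35}D)$.

It remains to apply the Lov\'asz local lemma~\cite[Lemma~5.1.1]{AS}. It says
that all the events can be avoided if they have weights $z(\cdot)\in(0,1)$ with
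$\Pr(C)\le z(C)\prod(1-z(C'))$ for each event~$C$. Here the product is over the
other events $C'$ that share a random choice with~$C$. Take
$z(A_v)=\Delta^{-5}$ and $z(B_v)=(D\Delta)^{-3}$.

The event $A_v$ depends on the choices at $v$ and its neighbors in~$G$, that
is, at no more than $2\Delta$ vertices. The event $B_v$ depends on the choices
at $v$ and its neighbors in~$H$, that is, at no more than $2D\Delta$ vertices.
The events that depend on a given vertex have total weight at most
$2\Delta^{-4}+2(D\Delta)^{-2}$. Since $1-z\ge e^{-2z}$ for small~$z$, the
product is at least $1/2$ for $A_v$ and at least $\exp(-8D\Delta^{-3}-1)$
for~$B_v$. So it is enough to have
$$
\Delta^{-6}\le\Delta^{-5}/2,\qquad
\eps^{35}D\ge3\log(D\Delta)+8D\Delta^{-3}+1.
$$
Both inequalities hold for large~$\Delta$, because $D\ge\Delta$ and
$\eps^{35}=\Delta^{-7/40}\ge D^{-7/40}$.
\endproof

\section{Proof of Theorem~\ref{th:general}}

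We prove both parts together. In case~(a) put $h=0$ and $\varphi=0$. In
case~(b) put $h=\Delta+1$. In either case
$$
0\le\varphi(v)\le h\le2\eps^{100}D.
$$
The weights will be chosen and then modified in several steps. We write $S(v)$
for $\varphi(v)$ plus the sum of the current weights at~$v$. In case~(b) an
integer is {\it free\/} for an edge if it is not the current weight of an
adjacent edge. In case~(a) every integer is free. Thus at most $2h$ integers
fail to be free for a given edge.

Fix an outcome that satisfies Lemma~\ref{le:random}. Let $F$ be the graph
formed by the major edges with both ends marked, and let $R$ be the set of ends
of these edges. By (A2), every marked big vertex $v$ belongs to $R$ and has
\begin{equation}
\label{eq:F}
d_F(v)\ge\eps^{15}d(v)/2\ge\eps^{-50}/2.
\end{equation}
In particular, $R$ contains all light vertices. Let $P$ be the set of ordinary
vertices outside~$R$. Then $V$ is the disjoint union of $P$, $R$, and the set
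of remote vertices.

Put $K=\lceil1/\eps\rceil$, and call an integer {\it reserved\/} if it is
congruent to $0$ or $1$ modulo~$K$. Every edge of $F$ has a big end, so
by~\eqref{eq:F} every component of $F$ has more than $K$ vertices. The remote
vertices will get very small sums, the vertices of $P$ will get unreserved
sums, and the vertices of $R$ will get reserved sums.

\step{Step 1: the minor edges}
Apply Lemma~\ref{le:lists} to the graph of minor edges, with $b=\varphi$. As
the pairs take the edges of $H$ with two remote ends, assigned arbitrarily. All
edges at a remote vertex are minor. So no pair forms an isolated edge of this
graph, and by~\eqref{eq:deg} we may take $q=\eps^{135}D\ge d_0$. Use the lists
$\{h+1,\dots,h+\lceil11q\rceil\}$. We obtain a proper weighting of the minor
edges for which remote vertices adjacent in $H$ have different values of~$S$.
These weights will not change again. At this point every vertex has
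\begin{equation}
\label{eq:minor}
S(v)\le h+d_0(h+12q)\le\eps^{34}D.
\end{equation}

\step{Step 2: rounding}
Go through the major edges and give each edge $e$ a free integer weight in the
interval $[y(e),\,y(e)+2h+1]$. Note that $(2h+1)d_0\le5\eps^{35}D$.
By~\eqref{eq:minor} and (A1), an ordinary vertex now satisfies
\begin{equation}
\label{eq:round}
|S(v)-t_v|\le
\begin{cases}
\eps^{32}D&\textrm{if $v$ is small,}\\
3\eps^{32}D\,d(v)&\textrm{if $v$ is big.}
\end{cases}
\end{equation}

\step{Step 3: targets for $P$}
Go through the vertices $v\in P$ in order of nonincreasing~$a(v)$. Choose for
$v$ an unreserved integer $\tau_v$ in the cell of~$t_v$, different from the
targets $\tau_u$ of its earlier neighbors in~$H$.

If $v$ is small, we reach the target at once. We fix one major edge at $v$ and
change its weight so that $S(v)=\tau_v$. In this case we also require, in
choosing~$\tau_v$, that the new weight be free.

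Such a choice exists. The cell contains $W$ integers. By (B1), earlier
neighbors exclude at most $(1-7\eps)W$ of them. At most $2\eps W+2$ are
reserved, and at most $2h\le\eps W$ lead to a weight that is not free.

A major edge has at most one small end. So the value of $S$ at a small vertex
changes only at its own turn, and by~\eqref{eq:round} each weight changes by at
most $2\eps^{32}D$. After this step every big $v\in P$ has
$$
|S(v)-\tau_v|\le5\eps^{32}D\,d(v)+W\le6\eps^{32}D\,d(v).
$$

\step{Step 4: the big vertices of $P$}
Treat the big vertices $v\in P$ one at a time. Let $e_1,\dots,e_n$ be the edges
from $v$ to its marked big neighbors. By (A2) we have
$n\ge\eps^{15}d(v)/2\ge2$. The other ends of these edges are in~$R$, so
changing their weights affects no other vertex of~$P$. There are integers
$z_1,\dots,z_n$, each within $12\eps^{17}D+1$ of the current weight of the
corresponding edge, that would give $S(v)=\tau_v$. In case~(a) we take them as
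the new weights.

In case~(b) erase the weights of $e_1,\dots,e_n$. For $i=1,\dots,n-2$ in turn,
choose a free weight $w(e_i)$ such that $\sum_{l\le i}(w(e_l)-z_l)$ lies in
$[0,2h]$. This is possible because there are $2h+1$ candidates. Let $s$ be the
last of these partial sums, and put
$$
w(e_{n-1})=z_{n-1}+j,\qquad w(e_n)=z_n-s-j.
$$
At most $4h+1$ values of $j$ make these two weights equal or make one of them
not free. So some $j\in\{0,\dots,4h+1\}$ is suitable.

In both cases each weight changes by at most $13\eps^{17}D$.

\medskip
Now $S(v)=\tau_v$ for all $v\in P$. No edge was changed twice in Steps~3 and~4,
so every major edge satisfies
\begin{equation}
\label{eq:edge}
|w(e)-y(e)|\le14\eps^{17}D.
\end{equation}
We claim that
\begin{equation}
\label{eq:near}
|S(v)-t_v|\le\eps D\,d_F(v)\qquad\textrm{for every ordinary }v\in R.
\end{equation}
For small $v$ this follows from~\eqref{eq:round}, since no weight at $v$ has
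changed after Step~2. For big~$v$, by (A1), \eqref{eq:edge}, and~\eqref{eq:F},
the left side is at most $15\eps^{17}D\,d(v)\le30\eps^2D\,d_F(v)$.

The last two steps change only edges of~$F$. They do not affect the sums
outside~$R$.

\step{Step 5: residues}
Take a spanning tree in a component of~$F$, and let $U$ and $U'$ be the two
sides of its bipartition. As the numbers $\rho_v$ range over $\{0,1\}$, the
difference $\sum_U\rho_v-\sum_{U'}\rho_v$ takes more than $K$ consecutive
values. So we can choose them with
$$
\sum_{v\in U}\rho_v-\sum_{v\in U'}\rho_v\equiv
\sum_{v\in U}S(v)-\sum_{v\in U'}S(v)\pmod K.
$$
Root the tree and work from the leaves to the root. At each vertex $v$ other
than the root, add a number from $\{0,\dots,K-1\}$ to the edge that joins $v$
to its parent, so that $S(v)\equiv\rho_v\pmod K$. These changes preserve the
right side of the displayed congruence. Hence $S(v)\equiv\rho_v$ at the root as
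well. Do this in every component. Then all vertices of $R$ have reserved sums.

\step{Step 6: the vertices of $R$}
Give an edge $e$ of $F$ the list
$$
\{\,w(e)+jK\ :\ j=0,1,\dots,\lfloor\eps D/K\rfloor\,\}.
$$
In case~(b) remove from it the weights of the adjacent edges that are not
in~$F$. At least $\eps^2D/2-2h$ elements remain. For any choice from these
lists the sums on $R$ stay reserved. Also, Steps~5 and~6 together add at most
$2\eps D$ to a weight. By~\eqref{eq:near}, every ordinary $v\in R$ will
therefore have
$$
|S(v)-t_v|\le3\eps D\,d_F(v).
$$
So two ordinary vertices $u,v\in R$ can get equal sums only if
\begin{equation}
\label{eq:close}
|t_u-t_v|\le6\eps D\,\max\{d_F(u),d_F(v)\}.
\end{equation}

Let $\mathcal P$ consist of the edges of $H$ inside $R$ that have a light end,
or have two ordinary ends satisfying~\eqref{eq:close}. Assign a pair of the
first kind to a light end. Assign a pair of the second kind to an end with the
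larger degree in~$F$. By~\eqref{eq:deg} and (A2), a light vertex $v$ is
assigned at most $2\eps^6D\,d(v)\le8\eps^3D\,d_F(v)$ pairs. By (B2) with
$j=d_F(v)$, an ordinary vertex $v$ is assigned at most $24\eps^3D\,d_F(v)$
pairs.

The graph $F$ has no isolated edges, and $q=24\eps^3D$ satisfies
$$
8q+10+2h\le\eps^2D/2-2h.
$$
Thus Lemma~\ref{le:lists} applies, with $b(v)$ equal to the part of $S(v)$ that
does not come from~$F$. In case~(b) we have $\Delta_F\le h$ and use its second
statement. We get final weights on $F$ for which vertices of $R$ adjacent in
$H$ have different sums.

\medskip
Let us check the result. By~\eqref{eq:edge}, the final weight of every major
edge lies between $9\eps D$ and $(1+23\eps)D$. The weight of every minor edge
lies between $h+1$ and $\eps^{34}D$. So all weights are in the required range.
In case~(b) the weighting is proper: the minor edges were weighted properly,
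the major edges outside $F$ only ever received free weights, and Step~6 deals
with the edges of~$F$.

Finally, let $uv$ be an edge of~$H$. If both ends are remote, then
$S(u)\ne S(v)$ by Step~1. If exactly one end is remote, its sum is at most
$\eps^{34}D$ by~\eqref{eq:minor}, while the other end meets a major edge and
has sum at least $9\eps D$. If both ends are in~$P$, their sums are the
distinct targets of Step~3. If one end is in $P$ and the other is in~$R$, then
exactly one of the two sums is reserved. If both ends are in~$R$, then Step~6
applies. The theorem is proved.
\endproof

\section{Remarks and Open Problems}

The rule that makes an edge heavy when $x_u+x_v\ge1$ goes back to Frieze,
Gould, Karo\'nski, and Pfender~\cite{FGKP}. Przyby\l o~\cite{P7} and Przyby\l o
and Wei~\cite{PW} combined it with a small random set of vertices that absorbs
corrections, in their work on the usual irregularity strength. Step~4 follows
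their idea. The adjustment of residues in Step~5 is a variant of an argument
from~\cite{KLT}, and Lemma~\ref{le:lists} is close to the deduction of the list
1--2--3 conjecture in~\cite{WY}. What is added here is the treatment of an
arbitrary graph $H$ and of arbitrary degrees. A small vertex determines the
weights of its major edges by itself, the targets are chosen in order of
decreasing~$a(v)$, and all the remaining pairs are separated by one product of
linear forms.

If a graph has $n\ge3$ vertices, maximum degree~$\Delta$, and diameter at
most~$r$, then all its sums must be different, so $s_r(G)\ge n/\Delta$. For
$r=2,3,5$ there are such graphs with $n=(1-o(1))\Delta^r$ and arbitrarily
large~$\Delta$; see~\cite{MS}. Hence the leading constant in
Theorem~\ref{th:main} is best possible for these~$r$. The same is true for
every $r$ for which the Moore bound is asymptotically attained.

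We have not tried to optimize the exponent $1/200$. Is it true that
$s_r(G)\le M_r+C$ for an absolute constant~$C$?

Parts (ii) and (iii) of Corollary~\ref{co:variants} do not cover $r=2$. In that
case the number of weights excluded by adjacent edges has the same order as the
number of all weights, and the free choices in Steps~2--4 and~6 are no longer
available.

One can also ask for a version in which each edge has its own list of weights.
Lemma~\ref{le:lists} shows that lists of $8M_r+10$ integers suffice. Our proof
of the constant $1$ uses the fact that the weights form an interval.

\begin{thebibliography}{99}

\bibitem{AS} N.~Alon and J.~H.~Spencer,
{\it The Probabilistic Method}, 4th ed., Wiley, 2016.

\bibitem{FGKP} A.~Frieze, R.~J.~Gould, M.~Karo\'nski, and F.~Pfender,
On graph irregularity strength, {\it J. Graph Theory\/} {\bf 41} (2002).

\bibitem{KLT} M.~Karo\'nski, T.~\L uczak, and A.~Thomason,
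Edge weights and vertex colours,
{\it J. Combin. Theory Ser.~B\/} {\bf 91} (2004).

\bibitem{Ke} R.~Keusch, A solution to the 1-2-3 conjecture,
{\it J. Combin. Theory Ser.~B\/} {\bf 166} (2024).

\bibitem{MS} M.~Miller and J.~\v Sir\'a\v n,
Moore graphs and beyond: a survey of the degree/diameter problem,
{\it Electron. J. Combin.}, Dynamic Survey DS14.

\bibitem{P1} J.~Przyby\l o, Distant irregularity strength of graphs,
{\it Discrete Math.} {\bf 313} (2013).

\bibitem{P2} J.~Przyby\l o,
Distant irregularity strength of graphs with bounded minimum degree,
{\it Discrete Appl. Math.} {\bf 233} (2017).

\bibitem{P3} J.~Przyby\l o,
Bounding the distant irregularity strength of graphs via a non-uniformly
biased random weight assignment, {\it European J. Combin.} (2024).

\bibitem{P4} J.~Przyby\l o,
Distant total irregularity strength of graphs via random vertex ordering,
{\it Discrete Math.} {\bf 341} (2018).

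\bibitem{P5} J.~Przyby\l o, Distant sum distinguishing index of graphs,
{\it Discrete Math.} {\bf 340} (2017).

\bibitem{P6} J.~Przyby\l o, Distant total sum distinguishing index of graphs,
{\it Discrete Math.} {\bf 342} (2019).

\bibitem{P7} J.~Przyby\l o,
Asymptotic confirmation of the Faudree--Lehel conjecture on irregularity
strength for all but extreme degrees,
{\it J. Graph Theory\/} {\bf 100} (2022).

\bibitem{PW} J.~Przyby\l o and F.~Wei,
On the asymptotic confirmation of the Faudree--Lehel conjecture for general
graphs, {\it Combinatorica\/} {\bf 43} (2023).

\bibitem{WY} H.~Wu and N.~Yang, Proof of the weighted permanent conjecture,
arXiv:2612.29378 (2026).

\end{thebibliography}

\end{document}
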